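\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Lift}{\mathrm{Lift}^{(2n)}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[$p$-adic families of Siegel cusp forms of even genus]
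{On a short construction of $p$-adic families of Siegel cusp forms of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>5$ be a prime. Kawamura showed that the Duke-Imamo\={g}lu liftings of the members of a Hida family, suitably $p$-stabilized, form a $p$-adic analytic family. We give a short proof of his theorem which needs neither the $\Lambda$-adic Shintani lifting nor a non-vanishing theorem for $L$-values. The resulting family is defined without localization and is non-zero in every admissible weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p>5$. Since the work of Serre \cite{Ser73}, Hida \cite{Hid86} and Wiles \cite{Wil88}, a $p$-adic family of modular forms has been described by a single formal Fourier expansion over a finite extension of the Iwasawa algebra $\Lambda=\Z_p[[1+p\Z_p]]$. Put $\Lambda_1=\Z_p[[\Z_p^\times]]$. For $\lambda\in\Lambda_1$ and $\kappa\in\Z$, let $\lambda(\kappa)$ be the image of $\lambda$ under $[y]\mapsto y^\kappa$. If $R$ is a finite $\Lambda_1$-algebra, a point of $\X(R)=\mathrm{Hom}_{\rm cont}(R,\Qpb)$ has \emph{weight $\kappa$ and trivial Nebentypus} if it induces $\lambda\mapsto\lambda(\kappa)$ on $\Lambda_1$.

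For a normalized eigenform $f\in\mathscr{S}_{2k}(\mathrm{SL}_2(\Z))$ and a prime $l$, let $\alpha_l(f)$, $\beta_l(f)$ be the roots of $X^2-a_l(f)X+l^{2k-1}$. At $l=p$ we write simply $\alpha$, $\beta$, with $v_p(\alpha)\le v_p(\beta)$. The form $f$ is \emph{ordinary} if $\alpha$ is a $p$-adic unit, and then we put $f^*(z)=f(z)-\beta f(pz)$.

\begin{fact}[Hida; see {\cite[\S1]{Hid86}}, {\cite[Theorem 2.6]{GS93}}]\label{hida}
The universal ordinary cuspidal Hecke algebra $R=R^{\rm ord}$ of tame level $1$ is finite flat over $\Lambda$, and is generated over $\Lambda_1$ by the Hecke operators $\mathbf a_m$. For $k\ge2$, let $\X_{2k}\subset\X(R)$ be the finite set of points of weight $2k$ and trivial Nebentypus. Then $R$ is unramified over $\Lambda$ at these points, and the rule
\[
f_P^*=\sum_{m\ge1}\mathbf a_m(P)\,q^m
\]
defines a bijection $P\mapsto f_P$ from $\X_{2k}$ onto the set of ordinary normalized eigenforms in $\mathscr{S}_{2k}(\mathrm{SL}_2(\Z))$.
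\end{fact}

The forms $f_P$ can be lifted to any even genus.

\begin{fact}[Ikeda \cite{Ike01}; cf.\ \S2.2]
If $k\equiv n\pmod 2$, then $f$ lifts to a non-zero Hecke eigenform $\Lift(f)\in\mathscr{S}_{k+n}(\mathrm{Sp}_{4n}(\Z))$ of genus $2n$, defined up to a scalar. Its Satake parameter at $p$ is
\[
\psi_0=p^{nk-n(n+1)/2},\qquad
\psi_i=\begin{cases}\alpha p^{-k+i}&(1\le i\le n),\\ \beta p^{-k-n+i}&(n<i\le 2n).\end{cases}
\]
\end{fact}

Following Kawamura \cite{Kaw10}, for ordinary $f$ we put
\begin{align*}
\Phi_p^*(Y)&=(Y-\alpha^n)^{-1}\prod_{\emptyset\ne I\subset\{1,\dots,2n\}}\Bigl(Y-\psi_0\prod_{i\in I}\psi_i\Bigr),\\
\Psi_p^*(Y)&=(Y-\alpha^{n-1}p^{k+n-1})\prod_{i=1}^n(Y-\alpha^{n-1}\beta p^{2i-2}),\\
\Lift(f)^*&=\frac{\Psi_p^*(\alpha^n)}{\Phi_p^*(\alpha^n)}\cdot\Lift(f)\,|\,\Phi_p^*(U_{p,0}),
\end{align*}
where $U_{p,0}$ is the Iwahori Hecke operator attached to $\mathrm{diag}(1_{2n},p1_{2n})$. Put $\Rt=R\otimes_{\Lambda_1,\sigma}\Lambda_1$, where $\sigma([y])=[y^2]$. For $P\in\X_{2k}$, the point of weight $k$ of $\X(\Rt)$ above $P$ is given by
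\[
\Pt(r\otimes\lambda)=P(r)\,\lambda(k).
\]
Our purpose is to give a short proof of the main theorem of \cite{Kaw10}, which consists of (i) and (ii) below.

\begin{thm}\label{main}
Let $n\ge1$ and $\K=\{k\in\Z\mid k>n+1,\ k\equiv n\pmod 2\}$. Let $k_0\in\K$ and $P_0\in\X_{2k_0}$, and let $\mathfrak U_0$ be any analytic neighborhood of $P_0$.
\begin{enumerate}[\upshape(i)]
\item For $k\in\K$ and $P\in\X_{2k}$, the form $\Lift(f_P)^*$ is a cuspidal Hecke eigenform of weight $k+n$ on $\Gamma_0(p)\subset\mathrm{Sp}_{4n}(\Z)$ with trivial Nebentypus. It has the same eigenvalues as $\Lift(f_P)$ at all primes $l\neq p$, and its $U_{p,0}$-eigenvalue is $\alpha^n$.

\item There are a formal Fourier expansion $\mathbf F$ with coefficients in $\Rt$, and a choice of Greenberg-Stevens periods $\Omega_P$ with $\Omega_{P_0}\ne0$, such that for all $k\in\K$ and $P\in\mathfrak U_0\cap\X_{2k}$,
\[
\mathbf F(\Pt)=\frac{\Omega_P}{\Omega^\epsilon(P)}\,\Lift(f_P)^*\ne0 .
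\]
Here $\Omega^\epsilon(P)$ is the complex period of sign $\epsilon$, and the lifting is suitably normalized, in such a way that $\Lift(f_P)/\Omega^\epsilon(P)$ has algebraic Fourier coefficients.

\item For all $k\in\K$ and all $P\in\X_{2k}$, whether in $\mathfrak U_0$ or not, $\mathbf F(\Pt)$ is a non-zero multiple of $\Lift(f_P)^*$.
\end{enumerate}
\end{thm}

In particular, for large $m$ one obtains a $p$-adic analytic family of non-zero cusp forms indexed by the integers $k\ge k_0$ with $k\equiv k_0\pmod 2$ and $2k\equiv2k_0\pmod{(p-1)p^{m-1}}$.

\begin{rem}
In \cite{Kaw10} the coefficients of $\mathbf F$ lie in the localization of $\Rt$ at a point above $P_0$, and $\mathfrak U_0$ is shrunk during the proof. Neither step is needed here, and (iii) is an addition. There are two points of $\X(\Rt)$ above each $P$, and one of them must be singled out, because the Fourier coefficients of the lifting involve $l^k$ and not only $l^{2k}$. Our choice of $\Pt$ is that of \cite[Theorem 4.4]{Kaw10}.
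\end{rem}

The proof has two parts, which we now compare with earlier work.

The first part computes the Fourier coefficients of $\Lift(f)^*$. In \cite{Kaw10} this is reduced to an identity among $2^{2n}-1$ Siegel series. That identity is checked from an explicit formula when $n=1$, and is referred to the methods of Zharkovskaya and Kitaoka when $n>1$. In his later work on Eisenstein series \cite{Kaw12}, Kawamura uses a polynomial of degree $2n$ instead, taken from the rationality theorems of Kitaoka \cite{Kit86} and B\"ocherer-Sato \cite{BS87}. Gunji \cite{Gun23} shows that $U_{p,0}$ is triangular on Eisenstein series of level $p$, and in \cite{BGK25} the eigenfunction with eigenvalue $1$ is computed from a functional equation. Thus the polynomial and the idea of triangularity in Lemma \ref{key} are due to these authors. We read off the triangularity directly from the sum defining the Siegel series. It shows that the quantity to be computed does not depend on the matrix $T$, so that we may take $T=0$.

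The second part interpolates Fourier coefficients of half-integral weight. Extending Guerzhoy's treatment of genus $2$ \cite{Gue00}, Kawamura uses a refinement of the $\Lambda$-adic Shintani lifting of Stevens \cite{Ste94}, a comparison in three cases of cycle integrals of levels $1$ and $p$, and a non-vanishing theorem for quadratic twists. A detailed construction of the refined lifting is given in \cite{CdV19}. We use none of these. We multiply one classical form by the Eisenstein family, apply the ordinary projector, and then apply one polynomial in a Hecke operator. The first two steps are the standard device of Hida and Wiles \cite{Wil88}, \cite[Chapter 7]{Hid93}, and $\Lambda$-adic eigenforms of half-integral weight go back to Hida \cite{Hid95}. The little that we need is proved in \S3. A Newton interpolation series then gives non-vanishing in all weights at once.

Besides Fact \ref{hida} and standard properties of Hecke operators, the proof uses only the results recalled in \S2, and no result of \cite{Kaw10}. In \S5, which is not needed for Theorem \ref{main}, we recover the particular normalization by Shintani liftings used in \cite{Kaw10}.

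\begin{notation}
We fix an embedding $\overline\Q\hookrightarrow\Qpb$, and extend it to an isomorphism $\C\simeq\Qpb$ in order to view modular forms as formal series over $\Qpb$. Specializations and limits of formal series are taken coefficientwise. We put $\gamma=1+p$, write $r(P)=P(r)$, and map $R$ to $\Rt$ by $r\mapsto r\otimes1$. An \emph{analytic neighborhood} of $P_0$ is the image of a local section of $\X(R)\to\X(\Lambda)$ through $P_0$. It therefore contains at most one point of each weight.

For $P\in\X_{2k}$, let $K_P$ be the number field generated by the coefficients of $f_P^*$, and let $\widehat K_P$ be its closure in $\Qpb$. Then $\Pt(\Rt)=P(R)$ is a $\Z_p$-order in $\widehat K_P$, and so is open in $\widehat K_P$.

We denote by $\Sym^*_{2n}(\Z)$ the set of half-integral symmetric matrices of size $2n$, and by $A_T(F)$ the $T$-th Fourier coefficient of a Siegel modular form $F$. We have $A_T(F|U_{p,0})=A_{pT}(F)$. The operator $U_{p,0}$ preserves the space of cusp forms on $\Gamma_0(p)$ and commutes with the Hecke operators at $l\ne p$ (see \cite{Boe05}). For $T>0$ we write $(-1)^n\det(2T)=\dd_T\ff_T^2$, where $\dd_T$ is a fundamental discriminant (possibly $1$) and $\ff_T$ is a positive integer.
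\end{notation}

\section{Preliminaries}

\subsection{Kohnen's plus space}

For $N\in\{1,p\}$, let $\mathscr S^+_{k+1/2}(4N)$ be the space of cusp forms $h=\sum c_m(h)q^m$ of weight $k+1/2$ on $\Gamma_0(4N)$ such that $c_m(h)=0$ unless $(-1)^km\equiv0,1\pmod4$. The operators $U$ and $T(l^2)$, for $l$ an odd prime, are defined by $c_m(h|U)=c_{p^2m}(h)$ and
\begin{equation}\label{hecke}
c_m(h|T(l^2))=c_{l^2m}(h)+\leg{(-1)^km}{l}l^{k-1}c_m(h)+l^{2k-1}c_{m/l^2}(h).
\end{equation}
They commute if $l\ne p$.

\begin{thmI}[Kohnen {\cite[Proposition 1, Theorem 1]{Koh80}}, {\cite[Theorems 1, 2]{Koh82}}]
Let $k\ge2$.
\begin{enumerate}[\upshape(a)]
\item The space $\mathscr S^+_{k+1/2}(4)$ has a basis in $\Z[[q]]$. It also has a basis $\{h_f\}$, indexed by the normalized eigenforms $f\in\mathscr S_{2k}(\mathrm{SL}_2(\Z))$, with $h_f|T(l^2)=a_l(f)h_f$. For a fundamental discriminant $\dd$ with $(-1)^k\dd>0$, every $c_{|\dd|m^2}(h_f)$ is a multiple of $c_{|\dd|}(h_f)$. In particular, $c_{|\dd|}(h_f)\ne0$ for some such $\dd$.
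\item The space $\mathscr S^+_{k+1/2}(4p)$ is the direct sum of $\mathscr S^+_{k+1/2}(4)$, of $\mathscr S^+_{k+1/2}(4)|U$, and of a space spanned by eigenforms of $U$ with eigenvalues $\pm p^{k-1}$.
\end{enumerate}
\end{thmI}

For $P\in\X_{2k}$ we put $h_P=h_{f_P}$. By (a) and strong multiplicity one, we may and do scale $h_P$ so that $h_P\in K_P[[q]]$.

\subsection{Siegel series and the Duke-Imamo\={g}lu lifting}

Let $l$ be a prime and $\mathcal S_l=\Sym_{2n}(\Q_l)/\Sym_{2n}(\Z_l)$. If the non-integral elementary divisors of $S\in\mathcal S_l$ are $l^{-e_1},\dots,l^{-e_r}$, put $r(S)=r$ and $\nu(S)=e_1+\dots+e_r$. The Siegel series of $T\in\Sym^*_{2n}(\Z)$ is the formal power series
\[
b_l(T;X)=\sum_{S\in\mathcal S_l}\mathbf e_l(\mathrm{tr}(TS))\,X^{\nu(S)},
\]
where $\mathbf e_l$ is the standard character of $\Q_l/\Z_l$. We use the classical formulas
\begin{align}
b_l(T;X)&=\frac{(1-X)\prod_{i=1}^n(1-l^{2i}X^2)}{1-\leg{\dd_T}{l}l^nX}\,F_l(T;X)\qquad(T>0),\label{bT}\\
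b_l(0;X)&=\frac{(1-X)\prod_{i=1}^n(1-l^{2i}X^2)}{(1-l^{2n}X)\prod_{i=1}^n(1-l^{2n+2i-1}X^2)}\label{b0}
\end{align}
(see \cite[Theorem 3.2, Proposition 3.6]{Shi94}; both are reproduced in \cite[\S2.1]{BGK25}). Here $F_l(T;X)\in\Z[X]$ has constant term $1$ and degree $2v_l(\ff_T)$, and by \cite{Kat99} it satisfies
\begin{equation}\label{fe}
F_l(T;l^{-2n-1}X^{-1})=(l^{2n+1}X^2)^{-v_l(\ff_T)}F_l(T;X).
\end{equation}

\begin{thmII}[Ikeda {\cite[Theorems 3.2, 3.3]{Ike01}}]
Let $k\equiv n\pmod2$, and let $h$ be a non-zero multiple of $h_f$. For $T>0$ put
\[
G_l(T;f)=\alpha_l(f)^{v_l(\ff_T)}F_l(T;\beta_l(f)l^{-k-n}).
\]
Then the numbers $c_{|\dd_T|}(h)\prod_lG_l(T;f)$ are the Fourier coefficients of a non-zero Hecke eigenform $\Lift(f)\in\mathscr S_{k+n}(\mathrm{Sp}_{4n}(\Z))$.
\end{thmII}

A \emph{normalization} of $\Lift(f)$ is a choice of $h$. Note that $G_l(T;f)=1$ if $l\nmid\ff_T$. The next observation is well known (cf.\ \cite{Koh02}).

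\begin{lem}\label{poly}
There is a polynomial $W_{l,T}$ in two variables over $\Z[1/l]$, independent of $k$ and $f$, such that $G_l(T;f)=W_{l,T}(a_l(f),l^k)$.
\end{lem}

\begin{proof}
Write $v=v_l(\ff_T)$ and $F_l(T;X)=\sum_{j=0}^{2v}u_jX^j$. By \eqref{fe} we have $u_{2v-j}=l^{(2n+1)(v-j)}u_j$. Pairing the terms of indices $j$ and $2v-j$ gives
\[
G_l(T;f)=u_v\,l^{v(k-n-1)}+\sum_{j<v}u_j\,l^{j(k-n-1)}\bigl(\alpha_l(f)^{v-j}+\beta_l(f)^{v-j}\bigr).
\]
The power sums on the right are universal integral polynomials in $a_l(f)$ and $l^{2k-1}$.
\end{proof}

\subsection{The Eisenstein family and $p$-adic periods}

For $w>0$ divisible by $p-1$, the series
\[
E_w=1+\frac{2}{(1-p^{w-1})\zeta(1-w)}\sum_{m\ge1}\Bigl(\sum_{d\mid m,\ p\nmid d}d^{w-1}\Bigr)q^m
\]
is a modular form of weight $w$ on $\Gamma_0(p)$. Put $E_0=1$. By Kubota-Leopoldt and Iwasawa, there is a unit $u\in\Lambda^\times$ with $(1-p^{w-1})\zeta(1-w)=u(w)/(\gamma^w-1)$ for all such $w>0$. Hence there is $\mathbf E\in\Lambda[[q]]$ with
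\begin{equation}\label{eis}
\mathbf E(w)=E_w\qquad(w\ge0,\ \ p-1\mid w);
\end{equation}
see \cite[\S4]{Ser73}.

Finally we recall the periods that occur in Theorem \ref{main}. Fix a sign $\epsilon$. The $\epsilon$-part of the modular symbol of $f_P^*$, formed from the integrals $\int f_P^*(z)z^i\,dz$, can be written as $\Omega^\epsilon(P)\varphi_P$. Here $\Omega^\epsilon(P)\in\C^\times$ is the Manin-Shimura period, and $\varphi_P$ is defined over $K_P$.

\begin{thmIII}[Greenberg-Stevens {\cite[Theorem 5.13]{GS93}}]
The $\Lambda$-adic modular eigensymbols of sign $\epsilon$ over $R$ form a finitely generated $R$-module $\mathbb W^\epsilon$. The specialization of $\phi\in\mathbb W^\epsilon$ at $P\in\X_{2k}$ is $\Omega_P(\phi)\varphi_P$, where the map $\Omega_P:\mathbb W^\epsilon\to\widehat K_P$ is $R$-linear via $P$ and is not identically zero.
\end{thmIII}

A \emph{choice of $p$-adic periods} is the system $\Omega_P=\Omega_P(\phi)$ attached to one $\phi\in\mathbb W^\epsilon$.

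\section{Cuspidal $\Lambda$-adic forms of half-integral weight}

\subsection{Ordinary $p$-stabilization}

For $k\in\K$ and $P\in\X_{2k}$ put
\[
h_P^*=\alpha^{-1}\,h_P|(U-\beta).
\]
Then $h_P^*|T(l^2)=\mathbf a_l(P)h_P^*$ for all $l\nmid2p$.

\begin{lem}\label{ord}
\begin{enumerate}[\upshape(i)]
\item For each fundamental discriminant $\dd$ with $(-1)^k\dd>0$,
\[
c_{|\dd|}(h_P^*)=\Bigl(1-\leg{\dd}{p}\beta p^{-k}\Bigr)c_{|\dd|}(h_P).
\]
In particular, $h_P^*\ne0$.
\item For $g\in\mathscr S^+_{k+1/2}(4p)$, the limit $g|e=\lim_{m\to\infty}g|U^{m!}$ exists and is a linear combination of the $h_P^*$ with $P\in\X_{2k}$. Moreover $h_P|e=\frac{\alpha}{\alpha-\beta}h_P^*$, and $h_f|e=0$ if $f$ is not ordinary.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{hecke} to $h_f$ with $l=p$. Taking $m=|\dd|$, which is not divisible by $p^2$, we get
\[
c_{p^2|\dd|}(h_f)=\Bigl(\alpha+\beta-\leg{\dd}{p}p^{k-1}\Bigr)c_{|\dd|}(h_f).
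\]
Since $p^{k-1}/\alpha=\beta p^{-k}$, this is the formula in (i). The factor in that formula is a $p$-adic unit, so $h_P^*\ne0$ by Theorem I(a).

Taking $m$ divisible by $p^2$ instead, we get $h_f|(U-\alpha)(U-\beta)=0$. If $f$ is not ordinary, neither root is a unit, so $U^{m!}\to0$ on the span of $h_f$ and $h_f|U$. If $f$ is ordinary, then $\alpha^{m!}\to1$ and $\beta^{m!}\to0$, so $U^{m!}\to(U-\beta)/(\alpha-\beta)$ on that span. On the last summand in Theorem I(b), $U^{m!}\to0$. This proves (ii).
\end{proof}

\subsection{$p$-adic interpolation}

We first construct a family which is non-zero in one prescribed weight.

\begin{lem}\label{one}
For each $j\in\K$ there is $\mathbf H_j\in\Rt[[q]]$ with the following property. If $k\in\K$, $k\ge j$ and $P\in\X_{2k}$, then $\mathbf H_j(\Pt)$ is a multiple of $h_P^*$, and it is non-zero if $k=j$.
\end{lem}

\begin{proof}
We may assume that $\X_{2j}\ne\emptyset$. Let $\K_j$ be the set of integers $k\ge j$ with $k\equiv j\pmod{p-1}$. By Theorem I(a), we can choose $g\in\mathscr S^+_{j+1/2}(4)\cap\Z[[q]]$ whose coordinates in the basis $\{h_f\}$ are all non-zero.

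The ring $\Lambda_1$ is a product of copies of $\Lambda$, one for each class of weights modulo $p-1$. Shift the weight in \eqref{eis} by the automorphism $[\gamma]\mapsto\gamma^{-j}[\gamma]$ of $\Lambda$. We obtain $\mathbf G\in\Lambda_1[[q]]$, with coefficients in the copy belonging to $j$, such that
\[
\mathbf G(k)=g(z)\,E_{k-j}(4z)\in\mathscr S^+_{k+1/2}(4p)\qquad(k\in\K_j).
\]
The plus condition holds because $k-j$ is even and $E_{k-j}(4z)$ is a series in $q^4$. By Lemma \ref{ord}(ii), the sequence $\mathbf G|U^{m!}$ converges at each $k\in\K_j$. Now $\Lambda$ is compact, and by Weierstrass preparation its elements are determined by their values on $\K_j$. Hence each coefficient of $\mathbf G|U^{m!}$ has exactly one accumulation point, and the sequence has a limit $\mathbf G|e\in\Lambda_1[[q]]$. We can write
\[
(\mathbf G|e)(k)=\sum_{P\in\X_{2k}}x_P\,h_P^*\qquad(k\in\K_j),
\]
where $x_P\ne0$ for all $P\in\X_{2j}$, by the choice of $g$.

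It remains to isolate one term of this sum. By strong multiplicity one, some finite sum $t=\sum_{l\nmid2p}n_l\mathbf a_l$ with $n_l\in\Z$ takes distinct values at the points of $\X_{2j}$. Define $T(l^2)$ on $\Rt[[q]]$ by \eqref{hecke}, with $(-1)^n$ in place of $(-1)^k$ and $1\otimes[l]$ in place of $l^k$, and put $\tau=\sum n_lT(l^2)$. In weight $k+1/2$, the specialization of $\tau$ multiplies $h_P^*$ by $t(P)$.

Let $R'$ be the direct factor of $R$ belonging to the class of the weight $2j$. It is free over $\Lambda$. By Cayley-Hamilton, the characteristic polynomial of $t$ on $R'$ factors in $R'[Y]\subset R[Y]$ as $(Y-t)Q(Y)$. For $k\in\K_j$, Fact \ref{hida} says that the fiber of $R'$ in weight $2k$, taken over $\Qpb$, is $\prod_{P\in\X_{2k}}\Qpb$. Hence the specialization of $Q$ at $P\in\X_{2k}$ is $\prod_{P'\ne P}(Y-t(P'))$, where $P'$ runs over $\X_{2k}$. Put
\[
\mathbf H_j=\bigl(1\otimes(\mathbf G|e)\bigr)\,\big|\,Q(\tau).
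\]
For $k\in\K_j$ and $P\in\X_{2k}$, the specialization of $Q(\tau)$ at $\Pt$ kills every $h_{P'}^*$ with $P'\ne P$, so
\[
\mathbf H_j(\Pt)=x_P\prod_{P'\ne P}\bigl(t(P)-t(P')\bigr)\cdot h_P^*.
\]
This is non-zero if $k=j$. Finally, if $k\not\equiv j\pmod{p-1}$, then $(\mathbf G|e)(k)=0$, and so $\mathbf H_j(\Pt)=0$.
\end{proof}

We combine these families by means of the Newton polynomials
\[
N_j=\prod_{i\in\K,\ i<j}\bigl([\gamma]-\gamma^{2i}\bigr)\in\Lambda\qquad(j\in\K),
\]
viewed in $R$. Each factor lies in the maximal ideal of $\Lambda$. Hence every series $\sum_jN_jy_j$, with the $y_j$ in a finitely generated $R$-module, converges. For $k\in\K$ and $P\in\X_{2k}$ we have
\begin{equation}\label{newton}
N_k(P)\ne0,\qquad N_j(P)=0\quad(j>k).
\end{equation}

\begin{prop}\label{family}
There is $\mathbf H=\sum_{m\geq1}\mathbf c_mq^m\in\Rt[[q]]$ such that for all $k\in\K$ and $P\in\X_{2k}$,
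\[
\mathbf H(\Pt)=\lambda_P\,h_P^*\quad\text{with}\quad\lambda_P\in\widehat K_P^\times .
\]
Moreover, there is a choice of $p$-adic periods with $\Omega_P\in\lambda_PK_P^\times$ for all such $P$ in $\mathfrak U_0$.
\end{prop}

\begin{proof}
Put $\mathbf H=\sum_{j\in\K}m_jN_j\mathbf H_j$ with $m_j\in\Z$. By \eqref{newton}, only the terms with $j\le k$ contribute to $\mathbf H(\Pt)$. By Lemma \ref{one}, each of them is a multiple of $h_P^*$, and $N_k(P)\mathbf H_k(\Pt)\ne0$. So once the $m_j$ with $j<k$ have been chosen, each of the finitely many $P\in\X_{2k}$ excludes at most one value of $m_k$. Choosing the $m_k$ in turn, we get $\lambda_P\ne0$ for all $P$. Both $\mathbf H(\Pt)$ and $h_P^*$ have coefficients in $\widehat K_P$, so $\lambda_P\in\widehat K_P^\times$.

The periods are chosen in the same way. If $\mathfrak U_0\cap\X_{2k}=\{P\}$, take $\phi_k\in\mathbb W^\epsilon$ with $\Omega_P(\phi_k)\ne0$. If the intersection is empty, take $\phi_k=0$. For $\phi=\sum_{j\in\K}r_jN_j\phi_j$ with $r_j\in R$, we have
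\[
\Omega_P(\phi)=\sum_{j<k}r_j(P)N_j(P)\Omega_P(\phi_j)+r_k(P)N_k(P)\Omega_P(\phi_k).
\]
As $r_k$ runs over $R$, this runs over a non-empty open subset of $\widehat K_P$, which must meet the dense subset $\lambda_PK_P^\times$. Thus the $r_k$ can also be chosen in turn.
\end{proof}

\section{Main results}

For a function $b$ of $T$, put $(Vb)(T)=b(pT)$. We also put
\[
\rho_j=\prod_{i=2n-j+1}^{2n}(p^iX),\qquad D(Y)=\prod_{j=1}^{2n}(Y-\rho_j)\in\Z[X][Y].
\]

\begin{lem}\label{key}
For every $T\in\Sym^*_{2n}(\Z)$ we have $(D(V)b_p)(T;X)=D(1)\,b_p(0;X)$.
\end{lem}

\begin{proof}
Write $b_p=b^{(0)}+\dots+b^{(2n)}$, where $b^{(j)}$ is the part of the defining sum with $r(S)=j$. Then $b^{(0)}=1$. Since $\nu(S)=\nu(pS)+r(S)$, grouping the terms according to $S'=pS$ gives
\[
b^{(j)}(pT)=X^j\sum_{S'\in\mathcal S_p}\#\{S\in\mathcal S_p\mid pS=S',\ r(S)=j\}\ \mathbf e_p(\mathrm{tr}(TS'))\,X^{\nu(S')}.
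\]
We count these $S$. Let $i=r(S')$. The count is unchanged by a $\mathrm{GL}_{2n}(\Z_p)$-change of basis, and $p$ is odd. So we may assume that $S'=\mathrm{diag}(A,0)$, where $A$ is a diagonal matrix of size $i$ with non-integral diagonal entries. The solutions of $pS=S'$ are
\[
S=\frac1p\begin{pmatrix}A+B_1&B_2\\{}^tB_2&B_3\end{pmatrix},\qquad
\begin{pmatrix}B_1&B_2\\{}^tB_2&B_3\end{pmatrix}\in\Sym_{2n}(\Z_p)\bmod p.
\]
The matrix $(A+B_1)^{-1}$ has entries in $p\Z_p$. Hence unimodular row and column operations clear the off-diagonal blocks without changing $B_3$ modulo $p$, and
\[
r(S)=i+\mathrm{rank}(B_3\bmod p).
\]
Therefore the count is an integer $C_{ij}$ depending only on $i$ and $j$, and it vanishes if $i>j$. For $i=j$ the condition is $B_3\equiv0\pmod p$, so $C_{jj}=p^{2n+(2n-1)+\dots+(2n-j+1)}$. We have shown that
\[
(V-\rho_j)\,b^{(j)}=X^j\sum_{i<j}C_{ij}\,b^{(i)}\qquad(1\le j\le 2n).
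\]
Let $M_j$ be the $\Z[X]$-span of $b^{(0)},\dots,b^{(j)}$. Then each $M_j$ is stable under $V$, and $(V-\rho_j)M_j\subset M_{j-1}$. Hence $D(V)b_p$ lies in $M_0$, which means that it is independent of $T$. Its value at $T=0$ is $D(1)b_p(0;X)$.
\end{proof}

This gives the formula of \cite[Theorem 4.1]{Kaw10}.

\begin{thm}\label{fourier}
Let $k\in\K$, $P\in\X_{2k}$ and $f=f_P$, and normalize $\Lift(f)$ by $h=h_P$. Then for all $T>0$,
\begin{equation}\label{star}
A_T(\Lift(f)^*)=c_{|\dd_T|}(h_P^*)\ \alpha^{v_p(\ff_T)+n(n+1)}\prod_{l\ne p}G_l(T;f).
\end{equation}
Moreover, $\Lift(f)^*\ne0$ and $\Lift(f)^*|U_{p,0}=\alpha^n\,\Lift(f)^*$.
\end{thm}

\begin{proof}
We have $\dd_{pT}=\dd_T$ and $\ff_{pT}=p^n\ff_T$. So by \eqref{bT} and \eqref{b0}, Lemma \ref{key} is the polynomial identity
\begin{equation}\label{Fid}
\Pi(X)\cdot(D(V)F_p)(T;X)=D(1)\Bigl(1-\leg{\dd_T}{p}p^nX\Bigr),
\end{equation}
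where $\Pi(X)=(1-p^{2n}X)\prod_{i=1}^n(1-p^{2n+2i-1}X^2)$.

From now on we set $X=x:=\beta p^{-k-n}$, also in $D$. Note that $v_p(x)=k-n-1>0$. From $\alpha\beta=p^{2k-1}$ we get $\Psi_p^*(\alpha^n)=\alpha^{n(n+1)}\Pi(x)$ and
\[
\psi_0=\alpha^n\prod_{i=1}^n(p^ix),\qquad\psi_i=(p^{n+1-i}x)^{-1}\quad(1\le i\le n),\qquad\psi_i=p^ix\quad(i>n).
\]
Consequently
\[
\Phi_p^*(Y)=\prod_J\Bigl(Y-\alpha^n\prod_{i\in J}(p^ix)\Bigr),
\]
where $J$ runs over the subsets of $\{1,\dots,2n\}$ other than $\emptyset$ and $\{1,\dots,n\}$. The sets $\{2n-j+1,\dots,2n\}$ with $1\le j\le 2n$ are among these. Hence $\Phi_p^*(Y)=D(\alpha^{-n}Y)\,C(Y)$ for some polynomial $C$. The numbers $\Pi(x)$, $D(1)$ and $C(\alpha^n)$ are $p$-adic units.

Put $B(T)=c_{|\dd_T|}(h_P)\prod_{l\ne p}G_l(T;f)$, so that
\[
A_T(\Lift(f))=B(T)\,\alpha^{v_p(\ff_T)}F_p(T;x).
\]
For $l\ne p$, multiplication by $p$ permutes $\mathcal S_l$ and preserves $\nu$, so $B(pT)=B(T)$. Thus $\alpha^{-n}U_{p,0}$ acts on these coefficients by applying $V$ to the last factor. By \eqref{Fid}, the form $F=\Lift(f)|D(\alpha^{-n}U_{p,0})$ has
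\[
A_T(F)=\frac{D(1)}{\Pi(x)}\Bigl(1-\leg{\dd_T}{p}\beta p^{-k}\Bigr)B(T)\,\alpha^{v_p(\ff_T)}.
\]
This shows that $F|U_{p,0}=\alpha^nF$. It also shows that $F\ne0$: some $B(T)$ is non-zero because $\Lift(f)\ne0$, and the other factors are units. Finally,
\[
\Lift(f)^*=\frac{\Psi_p^*(\alpha^n)}{D(1)\,C(\alpha^n)}\,F|C(U_{p,0})=\frac{\alpha^{n(n+1)}\Pi(x)}{D(1)}\,F,
\]
and \eqref{star} follows from Lemma \ref{ord}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Theorem \ref{fourier}, since $U_{p,0}$ preserves cusp forms on $\Gamma_0(p)$ and commutes with the Hecke operators at $l\ne p$.

With $\mathbf c_m$ as in Proposition \ref{family} and $W_{l,T}$ as in Lemma \ref{poly}, put
\[
\mathbf F=\sum_{T>0}\Bigl(\mathbf c_{|\dd_T|}\ \mathbf a_p^{\,v_p(\ff_T)+n(n+1)}\prod_{l\mid\ff_T,\ l\ne p}W_{l,T}(\mathbf a_l,\,1\otimes[l])\Bigr)\,q^T .
\]
Its coefficients lie in $\Rt$. Let $k\in\K$ and $P\in\X_{2k}$. The point $\Pt$ sends $\mathbf c_m$, $\mathbf a_p$, $\mathbf a_l$ and $1\otimes[l]$ to $\lambda_Pc_m(h_P^*)$, $\alpha$, $a_l(f_P)$ and $l^k$ respectively. So by Theorem \ref{fourier},
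\begin{equation}\label{spec}
\mathbf F(\Pt)=\lambda_P\,\Lift(f_P)^*\ne0
\end{equation}
for the normalization $h=h_P$. This proves (iii).

For (ii), take the periods given by Proposition \ref{family}. For $P\in\mathfrak U_0\cap\X_{2k}$, and in particular for $P=P_0$, we have $\Omega_P\ne0$ and $\lambda_P/\Omega_P\in K_P^\times$. Normalize the lifting by
\[
h=\Omega^\epsilon(P)\,(\lambda_P/\Omega_P)\,h_P .
\]
Then $\Lift(f_P)/\Omega^\epsilon(P)$ has coefficients in $K_P$. Since the lifting is linear in $h$, the equation \eqref{spec} becomes the formula in (ii).
\end{proof}

\section{Appendix}

\subsection{The normalization by Shintani liftings}

Theorem \ref{main} leaves the normalization free. In \cite[Theorem 4.4]{Kaw10} it is fixed, near $P_0$, by a Shintani lifting. We show that this version is obtained by multiplying $\mathbf F$ by one element of $\Rt_{(\Pt_0)}$.

Let $\dd$ be a fundamental discriminant with $(-1)^n\dd>0$ and $c_{|\dd|}(h_{P_0})\ne0$, and put $\eta_P=1-\leg{\dd}{p}\beta p^{-k}$. Let $\epsilon$ be the sign belonging to the twisted central values below, and take any choice of periods with $\Omega_{P_0}\ne0$. We need two further classical results.

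First, the $\dd$-th Shintani lifting $\vartheta_\dd(f_P)$ is a multiple of $h_P$ with
\[
c_{|\dd|}(\vartheta_\dd(f_P))=(-1)^{[k/2]}\frac{(k-1)!}{(2\pi)^k}\,|\dd|^{k-1/2}\,L\bigl(k,f_P\otimes\tbinom{\dd}{\cdot}\bigr),
\]
where $\tbinom{\dd}{\cdot}$ is the Kronecker character, and this number is non-zero exactly when $c_{|\dd|}(h_P)\neq0$ \cite{KZ81,Koh85}. Second, restrict the two-variable $p$-adic $L$-function of \cite[\S5]{GS93}, twisted by this character, to the central line. After multiplication by a unit, it is an element $\mathbf L\in\Rt_{(\Pt_0)}$ such that
\[
\mathbf L(\Pt)=\frac{\Omega_P}{\Omega^\epsilon(P)}\,\eta_P^2\,c_{|\dd|}(\vartheta_\dd(f_P))
\]
for $\Pt$ near $\Pt_0$. The link between this function and the $\Lambda$-adic Shintani lifting is due to Casazza and de Vera-Piquero \cite{CdV19}.

\begin{prop}
The expansion $\mathbf F_\dd=(\mathbf L/\mathbf c_{|\dd|})\,\mathbf F$ has coefficients in $\Rt_{(\Pt_0)}$. If $k\in\K$, $P\in\X_{2k}$ and $\Pt$ is sufficiently near $\Pt_0$, then
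\[
\mathbf F_\dd(\Pt)=\eta_P\,\frac{\Omega_P}{\Omega^\epsilon(P)}\,\Lift(f_P)^*\ne0
\]
for the normalization $h=\vartheta_\dd(f_P)$. In the case $p\mid\dd$ considered in \cite{Kaw10}, one has $\eta_P=1$.
\end{prop}

\begin{proof}
We have $\mathbf c_{|\dd|}(\Pt)=\lambda_P\,\eta_P\,c_{|\dd|}(h_P)$. So $\mathbf c_{|\dd|}$ and $\mathbf L$ are non-zero at $\Pt_0$, and hence near $\Pt_0$. By \eqref{spec}, $\mathbf F_\dd(\Pt)$ is then the stabilized lifting attached to the non-zero form
\[
\frac{\mathbf L(\Pt)}{\eta_P\,c_{|\dd|}(h_P)}\,h_P=\eta_P\,\frac{\Omega_P}{\Omega^\epsilon(P)}\,\vartheta_\dd(f_P).
\]
The two sides agree because they are multiples of $h_P$ with the same $|\dd|$-th coefficient.
\end{proof}

\end{document}
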